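\documentclass{amsart}
\usepackage{amssymb}

\def\oo{\otimes}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Fil{\operatorname{Fil}}
\def\holim{\operatorname*{holim}}
\def\dlog{\operatorname{dlog}}
\def\tr{\operatorname{tr}}
\def\tK{\widetilde K}
\def\oK{\overline K}
\def\hK{\widehat K}
\def\tPic{\widetilde{\Pic}}
\def\LO{\mathbf L\Omega}
\def\et{\mathrm{et}}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
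\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{$K$-theory of cones of smooth varieties in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the non-positive $K$-groups of the cone over a smooth projective
variety $X$, over any field of characteristic $p>0$, through the cohomology of
twisted de Rham--Witt sheaves on $X$. If $p>\dim X$, the answer is a direct sum
like the one found in characteristic~0 by Corti\~nas, Haesemeyer, Walker and
Weibel. For every $p$ and every non-positive $K$-group, we find the exact range
of dimensions in which this decomposition holds. We also extend the
characteristic~0 formula to regular base rings with large residue
characteristics.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety of dimension $d$ over a field $k$, with
homogeneous coordinate ring $R$. For $k$ of characteristic~0, Corti\~nas,
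Haesemeyer, Walker and Weibel \cite[Theorem 2.1]{CHWW} described $K_0(R)$ and
the negative $K$-groups of $R$ using the groups $H^q(X,\Omega^i_X(t))$. We
remove the restriction on the characteristic. The embedding of $X$ is
arbitrary, and $k$ need not be perfect.

In characteristic $p$, the role of $\Omega^i_X(t)$ is taken by
$W\Omega^i_X(t)$, the de Rham--Witt sheaf twisted by the Teichm\"uller lift of
$\cO(t)$. The following statement is drawn from Theorems \ref{thm:T},
\ref{thm:main} and \ref{thm:sharp}. In it, $t$ runs over the positive integers
prime to $p$.

\begin{thm*}
Suppose that $k$ has characteristic $p>0$, and let $m>0$. Then
\begin{align*}
K_0(R)&\cong\Z\oplus\Pic(R)\oplus\bigoplus_{i=1}^{d}\bigoplus_{p\nmid t}
H^i(X,W\Omega^i_X(t)) &&\text{if } p>d,\\
K_{-m}(R)&\cong\bigoplus_{i=0}^{d-m}\bigoplus_{p\nmid t}
H^{m+i}(X,W\Omega^i_X(t)) &&\text{if } p>d-m+1.
\end{align*}
For every $p$, these cohomology groups are the $E_2$-terms of a spectral
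sequence computing the $K$-groups. The groups $K_0(R)/\Z$ and $K_{-m}(R)$ are
killed by a power of $p$, and are finite if $k$ is finite.

Both bounds on $p$ are optimal. For all values of $p$, $d$ and $m$ violating
one of them, there are $k$ and $X$ for which the corresponding part of the
spectral sequence has a nonzero differential or a nonsplit extension.
\end{thm*}

The examples proving optimality are defined over finitely generated fields.
When $d\ge2p$ (for $K_0$) or $d\ge m+2p-1$ (for $K_{-m}$), we find them over
finite fields, and the two sides of the formula are then non-isomorphic finite
groups. We do not know the optimal bounds if only perfect fields are allowed.

If $p$ is large compared to the embedding, Witt vectors are not needed, and $k$
may be any regular ring. Choose $n\ge d$ so that $\Omega^j_{X/k}(t)$ has no
higher cohomology for $t>n$, and assume that $n!$ is invertible in $k$. Theorem
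\ref{thm:large} states that
\begin{equation}\label{intro:L}
K_{-m}(R)\cong\bigoplus_{i=0}^{d-m}\bigoplus_{t\ge1}\bbH^{m+i}(X,\LO^i_X(t)),
\end{equation}
with a similar formula for $K_0$. Here $\LO^i_X$ is the $i$-th derived exterior
power of the cotangent complex of $X$ over $\Z$. Over a field of
characteristic~0 this is the theorem of \cite{CHWW}. In characteristic $p$ the
derived terms contribute, however large $p$ is. For instance, the cone over a
smooth quintic surface has $K_0(R)=\Z\oplus\Q^{106}$ over $\Q$, but
$K_0(R)=\Z\oplus\F_p^{107}$ over $\F_p$ for all $p\ge7$ (Example
\ref{ex:quintic}).

Popa and Shen \cite{PS} extended \cite{CHWW} in another direction, to cones
over singular complex varieties. In characteristic $p$, Srinivas \cite{Sr}
treated $K_0$ of normal cones over curves. The use of infinitesimal
neighborhoods of the exceptional divisor is familiar from \cite{KS}, \cite{We}
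and \cite{Mo}. The link between the $K$-theory of truncated polynomial rings
and de Rham--Witt forms is due to Bloch \cite{Bl} and Hesselholt \cite{He}, and
we rely on a version with coefficients due to Lindenstrauss and McCarthy
\cite{LM2}. Teichm\"uller twists were studied by Tanaka \cite{Ta}, and the
untwisted form of our spectral sequence by Antieau and Bragg \cite{AB}. Our
counterexamples adapt the idea behind those of Antieau, Bhatt and Mathew
\cite{ABM} for Hochschild homology. To bring their dimension down we use a
variant of the Hodge-theoretic step in Nori's connectivity theorem \cite{No}.

Section \ref{sec:T} identifies the lower $K$-groups of $R$ with the
hypercohomology of a sheaf of spectra on $X$. We evaluate this in Section
\ref{sec:large} when the residue characteristics are large, and in Section
\ref{sec:p} over a field of characteristic $p$. Section \ref{sec:curves}
specializes to curves. Section \ref{sec:sharp} contains the counterexamples.

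{\it Notations:}
Rings are commutative and $K$-theory is nonconnective. Differential forms are
absolute unless a base is shown, and cohomology is Zariski unless marked
otherwise. For a graded ring $R=k\oplus R_1\oplus\cdots$, we write $\tK_n(R)$
and $\tPic(R)$ for the kernels of the split maps to $K_n(k)$ and $\Pic(k)$, and
$U(R)$ for the multiplicative group $1+\prod_{t\ge1}R_t$. To treat all degrees
at once, we put
\[
\oK_0(R)=\ker\bigl(\det:\tK_0(R)\to\Pic(R)\bigr),\qquad
\oK_{-m}(R)=K_{-m}(R)\quad(m>0).
\]

\section{$K$-theory of cones and $TR$}\label{sec:T}

In this section $k$ is a regular noetherian ring of finite Krull dimension, $X$
is a smooth projective $k$-scheme of relative dimension $d$, and $L$ is an
ample line bundle on $X$. We write $\cF(t)=\cF\oo L^t$ and
\[
S=k\oplus\bigoplus\nolimits_{t\ge1}H^0(X,L^t).
\]
We let $R\subseteq S$ be any graded $k$-subalgebra with $R_t=S_t$ for $t\gg0$.
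The homogeneous coordinate ring of an embedding with $L=\cO(1)$ is an example.

Let $Y=\Spec_X(\Sym L)$, and let $X_n\subset Y$ be the $n$-th infinitesimal
neighborhood of the zero section. The rule $\hK(V)=\holim_nK(X_n|_V)$ defines a
Zariski sheaf of ring spectra on $X$. Since $X$ is a retract of $X_n$, we can
write
\[
\hK\simeq K\times\Sigma T,
\]
where $\Sigma T$ is the fiber of restriction to $X$. Let $\cT_i$ be the
homotopy sheaves of $T$. By Lemma \ref{lem:conn} below, $\cT_i=0$ for $i<0$ and
$\cT_0=1+\prod_{t\ge1}L^t$. The descent spectral sequence is
\begin{equation}\label{ss}
E_2^{q,i}=H^q(X,\cT_i)\Longrightarrow\pi_{i-q}T(X),\qquad
d_r:E_r^{q,i}\to E_r^{q+r,i+r-1}.
\end{equation}
Its abutment is filtered by the images $\Fil^i$ of $\pi_*(\tau_{\ge i}T)(X)$.

\begin{thm}\label{thm:T}
We have $\tK_0(R)\cong\tPic(R)\oplus\oK_0(R)$ and $\tPic(R)\cong U(S)/U(R)$.
There are natural isomorphisms
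\[
\oK_0(R)\cong\Fil^1\pi_0T(X),\qquad K_{-m}(R)\cong\pi_{-m}T(X)\quad(m>0).
\]
Thus, for $m\ge0$, the group $\oK_{-m}(R)$ has a finite filtration whose
quotients are the $E_\infty^{m+i,i}$ with $m+i>0$.
\end{thm}

The proof needs two lemmas.

\begin{lem}\label{lem:conn}
For a graded ring $B=B_0\oplus B_1\oplus\cdots$, let $K^c(B)$ be the fiber of
$\holim_nK(B/B_{>n})\to K(B_0)$. Then $\pi_qK^c(B)=0$ for $q\le0$, and
$\pi_1K^c(B)=U(B)$.
\end{lem}

\begin{proof}
If $J$ is a nilpotent ideal of a ring $A$, then $K_q(A,J)=0$ for $q\le0$ and
$K_1(A,J)=1+J$. The last group injects into $K_1(A)$, so $K_2(A)\to K_2(A/J)$
is onto. Hence our tower has surjective transition maps in degrees $\le2$, and
the Milnor sequence gives the result.
\end{proof}

\begin{lem}\label{lem:MV}
The first sentence of Theorem \ref{thm:T} holds, and
$\oK_{-m}(R)\cong\tK_{-m}(S)$ for all $m\ge0$.
\end{lem}

\begin{proof}
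The graded ring $B=H^0(Y,\cO_Y)$ is normal, so $B^\times=B_0^\times$ and
$\Pic(B)=\Pic(B_0)$. The Units--Pic sequence of $S=B\times_{B_0}k$ now gives
$\tPic(S)=0$.

Choose $n$ with $I=S_{>n}\subset R$, and consider the Milnor square
$R=S\times_{S/I}R/I$. Its Units--Pic sequence shows that patching,
$u\mapsto M_u$, identifies $U(S/I)/U(R/I)=U(S)/U(R)$ with $\tPic(R)$. We have
$\tK_1(S/I)=U(S/I)$, and $\tK_q(R/I)=\tK_q(S/I)=0$ for $q\le0$. By the
Mayer--Vietoris sequence, $K_q(R)\to K_q(S)$ is bijective for $q<0$. For $q=0$
it is onto, and its kernel consists of the classes $[M_u]-1$. The determinant
maps this kernel isomorphically onto $\tPic(R)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
The map $Y\to\Spec S$ is proper and is an isomorphism away from the vertex
$\Spec k$, whose preimage is supported on $X$. By \cite[Theorem A]{KST},
$K$-theory takes an abstract blow-up square of noetherian schemes to a
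cartesian square of pro-spectra, once the two closed subschemes are replaced by
their systems of infinitesimal neighborhoods. Pass to homotopy limits and split
off $K(k)$ and $K(X)$. Since $X$ is regular, $K(Y)\simeq K(X)$, and what
remains is a fiber sequence
\[
\tK(S)\to K^c(S)\to\Sigma T(X).
\]
By Lemma \ref{lem:conn}, $\tK_{-m}(S)\cong\pi_{-m}T(X)$ for $m>0$, and
$\tK_0(S)$ is the cokernel of $U(S)\to\pi_0T(X)$. The composite of this map
with the edge map $\pi_0T(X)\to H^0(X,\cT_0)=U(S)$ is the identity. So the
cokernel is $\Fil^1\pi_0T(X)$. Now apply Lemma \ref{lem:MV}.
\end{proof}

To compute $T$ we use the spectrum $TR(A;M)$ of a ring $A$ with coefficients in
an invertible module $M$. It is called $W(A;M)$ in \cite{LM1,LM2}. We recall
three facts.

\begin{enumerate}
\item[(T1)] If $B$ is the tensor algebra of $M$, then
$\Sigma TR(A;M)\simeq K^c(B)$ \cite[Corollary 3.2]{LM2}. The equivalence is
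built from the map $f\mapsto(1-f)^{-1}$ on parametrized endomorphisms, and is
natural in the pair $(A,M)$. Hence $T(V)\simeq TR(\cO(V);L(V))$ for affine $V$.

\item[(T2)] $TR(A;M)$ is the limit of a tower $TR^{(n)}(A;M)$, with
$TR^{(0)}=0$, whose $t$-th layer is $THH(A;M^{\oo t})_{hC_t}$ \cite{LM1}. For
$t\le n$ there are compatible ghost maps
$TR^{(n)}(A;M)\to THH(A;M^{\oo t})^{hC_t}$, and the $t$-th one restricts to the
norm map on the $t$-th layer. When $M=A$, the group $C_t$ acts through the
circle, hence trivially on homotopy groups. In that case $\pi_0$ of the tower
is the tower of big Witt vectors, with its exact sequences
$0\to A\to\W_t(A)\to\W_{t-1}(A)\to0$ \cite{HM1}.

\item[(T3)] $TR$ is lax symmetric monoidal in the pair $(A,M)$; see
\cite{KMN,DKNP}. So $TR(A;M)$ is a module over $TR(A)=TR(A;A)$. There is a
natural Teichm\"uller map $M\to\pi_0TR(A;M)$. Therefore the automorphism of
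$M=A$ given by a unit $u$ acts on $TR(A;A)$ as multiplication by $[u]\in\W(A)$.
\end{enumerate}

\section{Cones in large residue characteristic}\label{sec:large}

We keep the hypotheses of Section \ref{sec:T}. By Serre vanishing we can fix an
integer $n\ge d$ such that
\begin{equation}\label{serre}
H^q(X,\Omega^j_{X/k}(t))=0\qquad\text{for all } q>0,\ j\ge0,\ t>n.
\end{equation}

\begin{thm}\label{thm:large}
If $n!$ is invertible in $k$, then for all $m\ge0$
\[
\oK_{-m}(R)\cong\bigoplus_{\substack{0\le i\le d-m\\ m+i>0}}\
\bigoplus_{t\ge1}\bbH^{m+i}(X,\LO^i_X(t)).
\]
The terms with $t>n$ are zero.
\end{thm}

Let $\cH$ be the quasi-coherent complex on $X$ whose value on $\Spec A$ is the
$A$-module $THH(A)$. Then $\cH(t)$ is $THH$ with coefficients in $L^t$.

\begin{lem}\label{lem:THH}
If $d!$ is invertible in $k$, then for $m\ge0$ and all $t$
\[
\pi_{-m}\cH(t)(X)\cong\bigoplus\nolimits_{i=0}^{d-m}\bbH^{m+i}(X,\LO^i_X(t)).
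\]
For $m=0$, the projection to the summand $i=0$ is the edge map to $H^0(X,L^t)$.
\end{lem}

\begin{proof}
Put $\Lambda=\Z[1/d!]$. In positive degrees, B\"okstedt's calculation gives
$THH_{2r-1}(\Z)=\Z/r$ and $THH_{2r}(\Z)=0$. So for a $\Lambda$-algebra $A$, the
map
\[
THH(A)\to THH(A)\oo_{THH(\Lambda)}\Lambda=HH(A/\Lambda)
\]
has $(d+1)$-connective fiber. If $A$ is a polynomial algebra, the formula
$a_0\oo\cdots\oo a_i\mapsto a_0\,da_1\cdots da_i/i!$ defines a natural
$A$-linear chain map $HH(A/\Lambda)\to\bigoplus_{i\le d}\Omega^i_A[i]$. Its
fiber is $(d+1)$-connective, by the Hochschild--Kostant--Rosenberg theorem.
Using simplicial resolutions, we get a map
$\cH\to\bigoplus_{i\le d}\LO^i_X[i]$ of quasi-coherent complexes with
$(d+1)$-connective fiber. Quasi-coherent sheaves on $X$ have no cohomology
above degree $d$. So after twisting and taking sections, the map is an
isomorphism in degrees $\le0$, and the terms with $m+i>d$ vanish.
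\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For a connective sheaf of spectra $\cF$, put $\bar\pi_{-m}\cF=\pi_{-m}\cF(X)$
if $m>0$, and let $\bar\pi_0\cF$ be the kernel of
$\pi_0\cF(X)\to H^0(X,\pi_0\cF)$. Theorem \ref{thm:T} says that
$\oK_{-m}(R)=\bar\pi_{-m}T$. By (T1) and (T2), $T$ is the limit of a tower of
sheaves $T^{(t)}$ with layers $\cH(t)_{hC_t}$.

For $t\le n$ the norm map is an equivalence. So is $\cH(t)^{hC_t}\to\cH(t)$, as
one checks where $L$ is trivial. The ghost maps therefore give
$T^{(n)}\simeq\prod_{t\le n}\cH(t)$. By Lemma \ref{lem:THH},
$\bar\pi_{-m}T^{(n)}$ is the part of the asserted sum with $t\le n$.

Now let $t>n$. The complex $R\Gamma(X,\LO^i_X(t))$ has a finite filtration with
quotients $\LO^{i-j}_k\oo^{\mathbf L}_kR\Gamma(X,\Omega^j_{X/k}(t))$, so it is
connective by \eqref{serre}. This proves the last assertion of the theorem. It
also shows that $\cH(t)(X)$ is connective, with $\pi_0=H^0(X,L^t)$. The same is
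then true of the sections of $\cH(t)_{hC_t}$, because sections commute with
colimits and $C_t$ acts trivially on $L^t$. Compare the long exact sequence of
the $t$-th layer with the exact sequence
\[
0\to H^0(X,L^t)\to H^0(X,\pi_0T^{(t)})\to H^0(X,\pi_0T^{(t-1)})
\]
supplied by (T2). We find that $T^{(t)}(X)\to T^{(t-1)}(X)$ is onto in degrees
$\le1$, and that $\bar\pi_{-m}T^{(t)}\cong\bar\pi_{-m}T^{(t-1)}$ for all
$m\ge0$. No $\lim^1$ terms arise, and in the limit
$\bar\pi_{-m}T\cong\bar\pi_{-m}T^{(n)}$.
\end{proof}

\begin{cor}\label{cor:lift}
Let $k$ be a perfect field of characteristic $p>n$, and suppose that $X$ lifts
to $W_2(k)$. Then
\[
\oK_{-m}(R)\cong\bigoplus_{\substack{i,j\ge0\\ m+i+j>0}}\ \bigoplus_{t\ge1}
H^{m+i+2j}(X,\Omega^i_X(t)).
\]
\end{cor}

\begin{proof}
We have $\LO^1_k\simeq k[1]$. The boundary map $\Omega^1_X\to\cO_X[2]$ of the
transitivity triangle is the obstruction to lifting $X$ to $W_2(k)$, so
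$\LO^1_X\simeq\Omega^1_X\oplus\cO_X[1]$. The $j$-th derived exterior power of
$\cO_X[1]$ is $\cO_X[j]$. Hence
$\LO^a_X\simeq\bigoplus_{i+j=a}\Omega^i_X[j]$.
\end{proof}

In particular, if $X$ is defined over $\Q$, then for almost all primes $p$ its
reduction satisfies
\[
\dim_{\F_p}\oK_{-m}(R_{\F_p})=\sum\nolimits_{j\ge0}\dim_\Q\oK_{-m-2j}(R_\Q).
\]

\begin{ex}\label{ex:quintic}
Let $X\subset\bbP^3$ be a smooth quintic over $k=\Q$ or $k=\F_p$, $p\ge7$. Its
Jacobian ring $J$ has Hilbert series $(1+x+x^2+x^3)^4$. For $t\ge1$, the
conormal and Euler sequences show that $H^1(X,\Omega^1_X(t))$ is dual to
$J_{6-t}$. These spaces have total dimension $40+31+20+10+4+1=106$. The only
other nonzero $H^q(X,\Omega^i_X(t))$ with $q,t\ge1$ is $H^2(X,\cO(1))=k$. So we
may take $n=6$. Since $R=S$, we get $\tK_0(R)=\Q^{106}$ over $\Q$ and
$\tK_0(R)=\F_p^{107}$ over $\F_p$.
\end{ex}

\section{Cones in characteristic $p$}\label{sec:p}

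From now on $k$ is a field of characteristic $p>0$. If $L$ has transition
functions $u_{\mu\nu}$, we define $W_r\Omega^i_X(t)$ by gluing copies of
$W_r\Omega^i$ along multiplication by $[u_{\mu\nu}]^t$, and we set
$W\Omega^i_X(t)=\lim_rW_r\Omega^i_X(t)$.

We say that $\oK_{-m}(R)$ \emph{decomposes} if no nonzero differential of
\eqref{ss} enters or leaves a position $(m+i,i)$ with $m+i>0$, and the
filtration of the abelian group $\oK_{-m}(R)$ splits.

\begin{thm}\label{thm:main}
For $q>0$, the spectral sequence \eqref{ss} has
\[
E_2^{q,i}=\bigoplus\nolimits_{p\nmid t}H^q(X,W\Omega^i_X(t)).
\]
Its differential $d_r$ vanishes unless $p-1$ divides $r-1$. If $m\ge0$ and
$d\le\max(m,1)+p-2$, then $\oK_{-m}(R)$ decomposes, and there is a natural
isomorphism
\begin{equation}\label{formula}
\oK_{-m}(R)\cong\bigoplus_{\substack{0\le i\le d-m\\ m+i>0}}\
\bigoplus_{p\nmid t}H^{m+i}(X,W\Omega^i_X(t)).
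\end{equation}
For any $d$, the $\W(k)$-module $\oK_{-m}(R)$ is killed by a power of $p$, and
it has finite length if $[k:k^p]<\infty$.
\end{thm}

The module structure is the one given by (T3). Note also that
$\Pic(R)=U(S)/U(R)$ has a finite filtration with quotients $S_t/R_t$.

We prove the theorem after three lemmas. The affine coordinate rings of $X$ are
filtered colimits of smooth $\F_p$-algebras, so the Cartier isomorphism and the
structure theory of $W_r\Omega^*$ apply to them. Let
$B^i_r\subset Z^i_r\subset F^r_*\Omega^i_X$ be the iterated boundaries and
cycles. By \cite[I.3.9]{Il}, the kernel $\mathrm{gr}^r$ of
$W_{r+1}\Omega^i_X\to W_r\Omega^i_X$ fits into an exact sequence of
$W\cO_X$-modules
\begin{equation}\label{gr}
0\to F^r_*\Omega^i_X/B^i_r\to\mathrm{gr}^r\to
F^r_*\Omega^{i-1}_X/Z^{i-1}_r\to0.
\end{equation}
The outer terms are quasi-coherent. So on affine opens the sheaves
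$W_r\Omega^i_X(t)$ are acyclic, with surjective transition maps. It follows
that the cohomology of their limits and products can be computed from a finite
affine cover.

\begin{lem}\label{lem:sheaf}
There is a natural isomorphism $\cT_i\cong\prod_{p\nmid t}W\Omega^i_X(t)$.
\end{lem}

\begin{proof}
Let $\Spec A\subset X$ be open. By \cite[4.2.5]{HM2}, the Frobenius maps $F_t$
give an equivalence of rings $TR(A)\simeq\prod_{p\nmid t}TR(A;p)$, where
$TR(A;p)$ is the $p$-typical theory. It sends $[u]$ to $([u]^t)_t$. By
\cite[Theorem B]{He} and passage to filtered colimits,
$TR^r_*(A;p)=W_r\Omega^*_A[\sigma_r]$ with $|\sigma_r|=2$, and restriction
sends $\sigma_r$ to a multiple of $p\sigma_{r-1}$. The ideals $(\sigma_r)$ thus
form a pro-zero system, and $\pi_iTR(A;p)=W\Omega^i_A$.

By (T1), a generator of $L$ on $\Spec A$ now identifies $\pi_iT(\Spec A)$ with
$\prod_{p\nmid t}W\Omega^i_A$. By (T3), multiplying the generator by a unit $u$
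changes this identification by $[u]^t$ on the $t$-th factor.
\end{proof}

\begin{lem}\label{lem:finite}
Let $q,t>0$, and let $n$ be as in \eqref{serre}. The group
$H^q(X,W\Omega^i_X(t))$ is zero for $t>n$. It is always killed by a power of
$p$, and it has finite length over $W(k)$ if $[k:k^p]<\infty$.
\end{lem}

\begin{proof}
Call a quasi-coherent sheaf $\cF$ good if $\cF(t)$ has no higher cohomology for
all $t>n$. Good sheaves are closed under $F_*$, extensions and cokernels of
injections. The sheaf $\Omega^i_X$ is good, since it is filtered by the
$\Omega^{i-j}_k\oo_k\Omega^j_{X/k}$. Starting from $B^0_1=0$, the sequences
\[
0\to B^i_1\to Z^i_1\to\Omega^i_X\to0,\qquad
0\to Z^i_1\to F_*\Omega^i_X\to B^{i+1}_1\to0
\]
show that every $B^i_1$ is good. The sequences
\[
0\to F^r_*B^i_1\to B^i_{r+1}\to B^i_r\to0,\qquad
0\to B^i_r\to Z^i_r\to\Omega^i_X\to0
\]
then show that all $B^i_r$ and $Z^i_r$ are good. Let $t>n$. By \eqref{gr}, the
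sheaves $W_r\Omega^i_X(t)$ are acyclic on $X$, and the transition maps are onto
on global sections. This gives the first assertion.

The de Rham--Witt complex of a regular $\F_p$-algebra is $p$-torsion free, its
quotient by the images of $V$ and $dV$ is $\Omega^*$, and the image of $F$
consists of the $\omega$ with $d\omega$ divisible by $p$; see \cite{Il,BLM}.
Hence $V$ is injective, and the sequence
\[
0\to W\Omega^{i-1}_X(t)\xrightarrow{F}W\Omega^{i-1}_X(pt)\xrightarrow{dV}
\frac{W\Omega^i_X(t)}{V\,W\Omega^i_X(pt)}\to\Omega^i_X(t)\to0
\]
is exact. The maps respect the twists because $F[u]=[u]^p$,
$aV\omega=V(F(a)\omega)$, and $a\,dV\omega\equiv dV(F(a)\omega)$ modulo the
image of $V$. So $H^q(W\Omega^i_X(t))$ is built from subquotients of
\[
H^q(\Omega^i_X(t)),\quad H^q(W\Omega^i_X(pt)),\quad
H^q(W\Omega^{i-1}_X(pt)),\quad H^{q+1}(W\Omega^{i-1}_X(t)).
\]
When $[k:k^p]<\infty$, the sheaf $\Omega^i_X$ is coherent, and restriction of
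scalars along Frobenius preserves finite length. The other assertions now
follow by ascending induction on $i$ and descending induction on $t$.
\end{proof}

\begin{lem}\label{lem:adams}
For each positive integer $\ell$ prime to $p$, there is a natural endomorphism
$\psi^\ell$ of $T$ which acts on $\cT_i$ as multiplication by $\ell^{i+1}$.
\end{lem}

\begin{proof}
On smooth $\F_p$-algebras, the Adams operation $\psi^\ell$ is induced by an
endomorphism of the presheaf of spectra $K[1/\ell]$; see \cite{Ri}. Connective
$K$-theory is left Kan extended from smooth algebras \cite[Appendix A]{EHKSY},
so $\psi^\ell$ extends to connective $K[1/\ell]$ of all $\F_p$-algebras. The
relative $K$-theory of a nilpotent ideal in an $\F_p$-algebra is connective,
and $\ell$ is invertible on it. So $\psi^\ell$ acts on $K^c(B)$ for every
graded $\F_p$-algebra $B$, and hence on $T$. It remains to show that it is
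$\ell^{i+1}$ on
\[
N(A)=\pi_{i+1}K^c(A[x])\cong\prod\nolimits_{p\nmid t}W\Omega^i_A
\]
when $A$ is a domain which is smooth over a field.

First let $A=\kappa$ be a field with $[\kappa:\kappa^p]<\infty$. By \cite{GH},
the map $K(\kappa[[x]])\to\holim_nK(\kappa[x]/x^n)$ is an equivalence modulo
$p^r$. So $N(\kappa)/p^r$ embeds in $K_{i+1}(\kappa[[x]];\Z/p^r)$. This embeds
in $K_{i+1}(\kappa((x));\Z/p^r)$, since the transfer from the residue field is
null. The last group is generated by symbols \cite{GL}, and $\psi^\ell$ acts on
symbols as $\ell^{i+1}$. As $\bigcap_rp^rN(\kappa)=0$, the claim holds for
$\kappa$.

In general, choose a $p$-basis of the fraction field of $A$. For a finite
subset $J$ of it, let $\kappa_J$ be the field obtained by adjoining all
$p$-power roots of the remaining basis elements. Then $J$ is a $p$-basis of
$\kappa_J$, and $\Omega^*_A\to\prod_J\Omega^*_{\kappa_J}$ is injective.
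Membership in $B^i_r$ and $Z^i_r$ is tested by applying $d$ and the Cartier
operator. So \eqref{gr} shows that $N(A)\to\prod_JN(\kappa_J)$ is injective,
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula for $E_2$ and the final assertion follow from Theorem \ref{thm:T}
and Lemmas \ref{lem:sheaf} and \ref{lem:finite}. Let $\ell$ be a primitive root
modulo $p$. All terms of \eqref{ss} are $\Z_{(p)}$-modules, and
$(\ell^{r-1}-1)d_r=0$ by Lemma \ref{lem:adams}. Hence $d_r=0$ unless $p-1$
divides $r-1$. In particular $d_r=0$ for $r<p$.

If $m=0$ and $d\le p-1$, then all differentials vanish, because $0\le q\le d$.
Suppose that $m>0$ and $d\le m+p-2$. A nonzero term $E_r^{m+i,i}$ has
$0\le i\le p-2$. For $r\ge p$, the differential entering it starts in the row
$i-r+1<0$, and the one leaving it ends in the column $m+i+r>d$. Both are zero.

In either case, the filtration quotients of $\oK_{-m}(R)$ are the groups
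$E_2^{m+i,i}$ for at most $p-1$ consecutive values of $i$. The corresponding
scalars $\ell^{i+1}$ are distinct modulo $p$. Therefore the eigenspaces of
$\psi^\ell$ split the filtration.
\end{proof}

\section{Cones over curves}\label{sec:curves}

For $d=1$ the bound in Theorem \ref{thm:main} holds at every prime.

\begin{prop}
If $X$ is a smooth projective curve over a field $k$ of characteristic $p$,
then
\[
K_{-1}(R)\cong\bigoplus_{p\nmid t}H^1(X,W\cO_X(t)),\qquad
\oK_0(R)\cong\bigoplus_{p\nmid t}H^1(X,W\Omega^1_X(t)).
\]
The first group has a finite filtration whose quotients are the
$H^1(X,\cO_X(t))$ for all $t\ge1$. The second is zero if $k$ is perfect.
\end{prop}

\begin{proof}
The formulas are special cases of \eqref{formula}. Sections of $L^t$ have
Teichm\"uller lifts, so the sequence
$0\to W\cO(pt)\xrightarrow{V}W\cO(t)\to\cO(t)\to0$ stays exact on $H^1$. This
gives the filtration. If $k$ is perfect then $W\Omega^2_X=0$, so
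$F:W\Omega^1_X(t)\to W\Omega^1_X(pt)$ is bijective, and Lemma \ref{lem:finite}
gives the vanishing.
\end{proof}

The vanishing of $H^1(X,W\Omega^1_X(t))$ is a case of Tanaka's theorem
\cite{Ta}. For normal cones over an algebraically closed field, the consequence
$K_0(R)=\Z$ is due to Srinivas \cite{Sr}.

\begin{ex}
Let $R=k[x,y,z]/(x^e+y^e+z^e)$, with $p\nmid e$ and $e>3p$. The \v Cech class
$\alpha=z^{e-1}/xy^{e-3}\in H^1(X,\cO(1))$ has
$F\alpha=\pm z^{e-p}/x^py^{e-3p}\ne0$. If $\tilde\alpha\in H^1(X,W\cO(1))$
lifts $\alpha$, then $p\tilde\alpha=VF\tilde\alpha\ne0$. So $K_{-1}(R)$ is not
killed by $p$. Thus \eqref{intro:L} can fail when $p\le n$, even if $p>d$.
\end{ex}

\section{Optimality of the bounds}\label{sec:sharp}

We finish by showing that the range in Theorem \ref{thm:main} cannot be
enlarged, for any $p$ or $m$.

\begin{thm}\label{thm:sharp}
Let $p$ be a prime, let $m\ge0$, and put $q=\max(m,1)+p-1$. For every $d\ge q$
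there is a smooth projective variety $X$ of dimension $d$, over a finitely
generated field $k$ of characteristic $p$, with a homogeneous coordinate ring
$R$ such that $\oK_{-m}(R)$ does not decompose. If $d\ge q+p$, we may take $k$
to be finite, and the two sides of \eqref{formula} are then non-isomorphic
finite groups.
\end{thm}

We will verify the following criterion.

\begin{lem}\label{lem:crit}
Suppose that $a\in\oK_{-m}(R)$, that $pa\in\Fil^j$, and that $pa$ is
represented by a permanent cycle $\gamma\in E_2^{m+j,j}$ which is not in
$pE_2^{m+j,j}$. Then $\oK_{-m}(R)$ does not decompose. If $k$ is finite, the
two sides of \eqref{formula} are not isomorphic.
\end{lem}

\begin{proof}
Write $A=\oK_{-m}(R)$. If $A$ decomposed, then $\gamma$ would be $p$ times the
$j$-th component of $a$. Now suppose that $k$ is finite and that the two sides
of \eqref{formula} are isomorphic. Comparing orders shows that the filtration
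quotients of $A$ are the $E_2^{m+i,i}$. The induced filtration quotients of
$A/p$ are quotients of the $E_2^{m+i,i}/p$, and the $j$-th is a proper quotient
because $\gamma$ dies in it. So $|A/p|<\prod_i|E_2^{m+i,i}/p|$, a
contradiction.
\end{proof}

The next three lemmas produce a nonzero class in Hodge cohomology, twist it by
a very ample bundle, and lower the dimension.

\begin{lem}\label{lem:ABM}
Let $G$ be a finite group scheme over $\overline\F_p$, and let
$\chi:G\to\Gamma$ be a homomorphism to $\Gamma=\G_m$ or $\G_a$ which is nonzero
on Lie algebras. There is a $G$-torsor on a smooth projective variety $Z_1$ of
dimension $2p$ with the following property. If $\omega\in H^1(Z_1,\Omega^1)$ is
the image of the induced class in $H^1(Z_1,\Gamma)$ under $\dlog$ or $d$,
respectively, then $\omega^p\ne0$.
\end{lem}

\begin{proof}
For any torsor, $\omega$ is pulled back from the class in $H^1(BG,\LO^1)$
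defined by the invariant form on $\Gamma$. (In this proof, cotangent complexes
are taken over $\overline\F_p$.) Restriction to the base point gives a ring map
\[
\bigoplus\nolimits_jH^j(BG,\LO^j)\to\Sym\bigl((\operatorname{Lie}G)^*\bigr);
\]
see \cite[\S4]{ABM}. It sends our class to $\pm d\chi\ne0$, so the $p$-th power
of the class is nonzero. By \cite[Theorem 1.2]{ABM}, there is a smooth
projective $Z_1$ of dimension $2p$ with a map to $BG$ which is injective on
$H^i(\LO^j)$ for $i+j\le2p$. Pass to a component on which $\omega^p\ne0$.
\end{proof}

In the next lemma it is essential that $n$ does not depend on $Z$.

\begin{lem}\label{lem:embed}
Given $z,w\ge1$, there is an integer $n\ge1$ with the following property. For
every smooth projective variety $Z$ of dimension $z$ over $\overline\F_p$,
there are a smooth projective variety $X'\subset\bbP^{2w+1}$ of dimension $w$
and a morphism $f:X'\to Z$ such that, with $L=\cO_{\bbP}(p)|_{X'}$ and
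$s=x_0^p\in H^0(X',L)$:
\begin{enumerate}
\item[(a)] the map $H^b(Z,\Omega^i)\to H^b(X',\Omega^i\oo L^t)$,
$\eta\mapsto s^tf^*\eta$, is injective for $b+i\le w$ and $1\le t\le p$;
\item[(b)] $H^b(X',L^t)=0$ for $b>0$ and $t>n$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, $\cO(u)$ has its usual meaning on projective spaces. Put
$N=2w+1$, $c=z+N-w$ and $P=Z\times\bbP^N$. Choose $A$ very ample on $Z$ such
that $\Omega^i_Z\oo A^e$ has no higher cohomology for all $i\ge0$ and $e\ge1$.
Put $H=A\boxtimes\cO(p^2+1)$, and let $X'\subset P$ be the intersection of $c$
general members of $|H|$. It is smooth and connected of dimension $w$. The
subschemes of length two in the fibers of $P\to\bbP^N$ form a family of
dimension $N+2z$. Containing a given one imposes $2c>N+2z$ conditions on $X'$.
So $X'$ contains none of them, and $X'\to\bbP^N$ is a closed immersion.

(a) On $P$, the map $\eta\mapsto s^t\eta$ is injective by the K\"unneth
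formula. For a partial intersection $D$ of our $c$ divisors, consider the
statement
\[
(*_D)\qquad H^b(D,\Omega^i_D\oo L^t\oo H^{-e})=0
\quad\text{for } b+i<\dim D,\ e\ge1.
\]
For $D=P$ it follows from the K\"unneth formula, Serre duality on $Z$ and
Bott's formula on $\bbP^N$, because $pt<p^2+1$. If $D'\subset D$ is the next
intersection, there are exact sequences
\begin{gather*}
0\to\Omega^i_D\oo H^{-1}\to\Omega^i_D\to\Omega^i_D|_{D'}\to0,\\
0\to\Omega^{i-1}_{D'}\oo H^{-1}\to\Omega^i_D|_{D'}\to\Omega^i_{D'}\to0.
\end{gather*}
By induction on $i$, they show that $(*_D)$ implies $(*_{D'})$. They then show
that $H^b(D,\Omega^i\oo L^t)\to H^b(D',\Omega^i\oo L^t)$ is injective for
$b+i\le\dim D'$.

(b) Fix one variety $X_0\subset\bbP^z\times\bbP^N$ given by this construction
for $(Z,A)=(\bbP^z,\cO(1))$. As $\cO(0,1)$ is ample on $X_0$, there is an
$r\ge0$ such that $\cO_{X_0}(-z-1-j,u)$ has no higher cohomology for
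$0\le j\le w$ and $u\ge r$. We claim that $n=r+w$ works.

Given $(Z,A)$, choose a finite map $\pi:Z\to\bbP^z$ with $\pi^*\cO(1)=A$. It is
flat, and the vector bundle $\pi_*\cO_Z$ is $(z+1)$-regular by the choice of
$A$. So this bundle has a left resolution whose $j$-th term is a sum of copies
of $\cO(-z-1-j)$. The resolution stays exact on $X_0$. Hence the scheme
$X_1=(\pi\times1)^{-1}X_0$ satisfies
\[
H^b(X_1,\cO(u))=H^b(X_0,\pi_*\cO_Z\boxtimes\cO(u))=0\qquad(b>0,\ u\ge r).
\]
Now $X_1$ is a complete intersection of $c$ members of $|H|$. By
semicontinuity, the general one has $H^b(X',\cO(n-b))=0$ for $1\le b\le w$.
Thus $\cO_{X'}$ is $n$-regular on $\bbP^N$, and (b) follows.
\end{proof}

The last lemma depends on the forms being absolute.

\begin{lem}\label{lem:nori}
Let $P$ be a smooth projective variety of dimension $\ge2$ over a finitely
generated field $k$ of characteristic $p$. Let $\cE$ be a vector bundle on $P$,
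and let $i\ge0$. There are a finitely generated extension $k'/k$ and a smooth
ample divisor $D\subset P_{k'}$ such that
$H^b(P,\Omega^i_P\oo\cE)\to H^b(D,\Omega^i_D\oo\cE)$ is injective for all
$b\le\dim D$.
\end{lem}

\begin{proof}
Let $H$ be very ample on $P$, and put $V=H^0(P,H)$. For $a\ge1$, let $M_a$ be
the kernel of $V^{\oo a}\oo\cO_P\to H^a$. Evaluating one tensor factor at a
time filters $M_a$ with quotients of the form $M_1\oo H^l$, $l\ge0$. The total
space of $M_a$ is a divisor in the product of $P$ with the affine space
$V^{\oo a}$. Let $k'$ be the function field of this affine space, and let
$D\subset P'=P_{k'}$ be the generic fiber of the divisor. It is smooth by
Bertini's theorem.

The sheaf $\Omega^i_P\oo_kk'$ is a direct summand of $\Omega^i_{P'}$, and the
kernel of $\Omega^i_{P'}\to\Omega^i_D$ is $\Omega^i_{P'}(\log D)\oo H^{-a}$. So
it suffices to show that for $a\gg0$
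\begin{equation}\label{logvan}
H^b(P',\Omega^i_{P'}(\log D)\oo\cE\oo H^{-a})=0\qquad(b<\dim P).
\end{equation}
The quotient of $\Omega^1_{P'}(\log D)$ by $\Omega^1_P\oo_kk'$ is the sheaf of
logarithmic forms relative to $P$. Locally on $P$, it has a basis
$\dlog y_0,dy_1,dy_2,\dots$, where the $y_\nu$ are linear fiber coordinates and
$y_0$ defines $D$. The relative form $\dlog y_0$ is globally defined, and the
quotient by it is $M_a^*\oo_kk'$. Thus $\Omega^1_{P'}(\log D)$ has a filtration
whose quotients are pulled back from $\Omega^1_P$, $\cO_P$ and bundles
$M_1^*\oo H^{-l}$ with $l\ge0$.

It follows that the sheaf in \eqref{logvan} is filtered by pullbacks of bundles
$\cF\oo H^{-e}$, where $e\ge a$ and
\[
\cF=\cE\oo\Omega^{j_0}_P\oo\Lambda^{j_1}M_1^*\oo\cdots\oo\Lambda^{j_i}M_1^*,
\qquad j_0+\cdots+j_i\le i.
\]
These $\cF$ are finitely many bundles of finite rank, independent of $a$. So
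\eqref{logvan} holds for large $a$, by Serre duality and Serre vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the variety.}
Put $w=\max(d,q+p)$ and $z=2p+\max(m-1,0)$, and take $n$ from Lemma
\ref{lem:embed}. We define a variety $Z$ of dimension $z$, a class
$\eta\in H^q(Z,\Omega^p)$ and an integer $t$.

If $m=0$, apply Lemma \ref{lem:ABM} to $\mu_p\subset\G_m$. Put $Z=Z_1$,
$\eta=\omega^p$ and $t=1$.

If $m>0$, let $\Lambda_n$ be the multiplicative group scheme of polynomials
$1+a_1x+\cdots+a_nx^n$ modulo $x^{n+1}$. The subgroup $G$ defined by
$a_1^p=\cdots=a_n^p=0$ is finite and is killed by $p$. Apply Lemma
\ref{lem:ABM} to $a_1:G\to\G_a$. Let $C$ be an ordinary elliptic curve, and
choose $e\in H^1_\et(C,\Z/p)$ with nonzero image in $H^1(C,\cO)$. Put
$Z=Z_1\times C^{m-1}$, $\eta=e_1\cdots e_{m-1}\omega^p$ and $t=p$, where
$e_\nu$ is the pullback of $e$ from the $\nu$-th copy of $C$.

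In both cases $\eta\ne0$. Lemma \ref{lem:embed} gives $(X',L,s)$ with
$s^t\eta\ne0$ on $X'$. All these data descend to a finite field, over which we
now work. Applying Lemma \ref{lem:nori} $w-d$ times, we obtain a smooth
projective variety $X$ of dimension $d$ over a finitely generated field $k$,
with a map to $X'$, such that
\begin{equation}\label{nonzero}
s^t\eta\ne0\quad\text{in } H^q(X,\Omega^p_X\oo L^t).
\end{equation}
If $d\ge q+p$, then $X=X'$ and $k$ is finite. We embed $X$ by the very ample
bundle $L$.

\emph{Step 2: a trace map.}
The local generators $x=x_\nu^p$ of $L$ differ by $p$-th powers of units. So
$\dlog x$ is independent of $\nu$, and $ds=s\dlog x$. For $u>0$, the part of
$\Omega^j_Y$ of weight $u$ is therefore
\[
\Omega^j_X(u)\ \oplus\ \Omega^{j-1}_X(u)\dlog x.
\]
In weights $\le p$, the Hochschild complexes of $X_p$ and $Y$ over $\F_p$
agree. Hence the Dennis trace gives a map of sheaves of graded rings
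\[
\tr:\pi_*\hK\to\Omega^*_Y/(\text{weights}>p),
\]
which is $\dlog$ on units, up to sign. Let $\theta_0:\cT_p\to\Omega^p_X(1)$ be
the coefficient of $\dlog x$ in weight $1$. Let
$\theta_1:\cT_{p-1}\to\Omega^p_X(p)$ be the component of weight $p$ without
$\dlog x$. Both maps are additive, and their targets are killed by $p$.

\emph{Step 3: a relation in $K_0$.}
The sheaf $\pi_1\hK=\cO_X^\times\times\cT_0$ is the sheaf of units on the
formal completion of $Y$. Let $c\in H^1(X,\pi_1\hK)$ be killed by $p$, and let
$M$ be the corresponding line bundle. The element $\xi=[M]-1$ of $\pi_0\hK(X)$
comes from $\tau_{\ge1}\hK$ and is represented by $\pm c$. Since
$(1+\xi)^p=1$, we have
\[
py=-\xi^p,\qquad\text{where}\quad
y=\sum_{j=1}^{p-1}\frac1p\binom pj\xi^j.
\]
The descent spectral sequence is multiplicative. So $y$ comes from
$\tau_{\ge1}\hK$, while $py$ comes from $\tau_{\ge p}\hK$ and is represented by
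$\pm c^p$.

\emph{Step 4: the case $m=0$.}
Let $c\in H^1(X,\cO_X^\times)$ come from the $\mu_p$-torsor on $Z$. Regard
$1+s\in U(S)$ as an element of $\pi_0T(X)$, and put $a=(1+s)\cdot y$. Then $a$
lies in $\Fil^1\pi_0T(X)=\oK_0(R)$. Its multiple $pa$ lies in $\Fil^p$, and is
represented by $\gamma=\pm(1+s)\cup c^p\in H^p(X,\cT_p)$. The weight $1$ part
of $\dlog(1+s)$ is $s\dlog x$, so $\theta_0(\gamma)=\pm s\omega^p$. This is
nonzero by \eqref{nonzero}. Hence $\gamma$ is not divisible by $p$, and Lemma
\ref{lem:crit} applies.

\emph{Step 5: the case $m>0$.}
The $G$-torsor gives a class in $H^1(Z_1,\Lambda_n)$ killed by $p$. (Flat and
Zariski cohomology agree here, as $\Lambda_n$ is an iterated extension of
copies of $\G_a$.) Substituting $s$ for $x$ gives a class in
$H^1(X',\cT_0/\cT_0^{>n})$, where $\cT_0^{>n}=1+\prod_{u>n}L^u$. By Lemma
\ref{lem:embed}(b), $\cT_0^{>n}$ has no higher cohomology on $X'$. So the class
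lifts uniquely to $H^1(X',\cT_0)$, and the lift is killed by $p$. Let $c$ be
its pullback to $X$. Modulo $\dlog x$ and weights $\ge2$, we have
$\tr(c)=\pm s\omega$. Therefore
\[
\theta_1(c^p)=\pm s^p\omega^p.
\]
Since $M$ is trivial on $X$, the element $y$ of Step 3 lies in $\pi_{-1}T(X)$.

The sheaf $\W\cO_C$ is $p$-torsion free, and its \'etale and Zariski cohomology
agree. In particular $H^2_\et(C,\W\cO)=0$. So the image of $e$ in
$H^1_\et(C,\W\cO/p)$ lifts to an element $\beta$ of
$H^1(C,\W\cO)=\pi_{-1}TR(C)$. Pull $\beta$ back along the $m-1$ maps $X\to C$,
and use the module structure (T3) to form
\[
a=\beta_1\cdots\beta_{m-1}\,y\in\pi_{-m}T(X)=K_{-m}(R).
\]
Then $pa$ lies in $\Fil^{p-1}$, and is represented by
$\gamma=\pm\beta_1\cdots\beta_{m-1}c^p\in H^q(X,\cT_{p-1})$.

The sheaf $\cT_{p-1}$, its module structure and $\theta_1$ are also defined on
the \'etale site of $X$. In $H^*_\et(X,\cT_{p-1}/p)$, multiplication by
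$\beta_\nu$ equals multiplication by $e_\nu$. The latter commutes with the
$\Z/p$-linear map induced by $\theta_1$. As \'etale and Zariski cohomology
agree for $\Omega^p_X(p)$, we get
\[
\theta_1(\gamma)=\pm e_1\cdots e_{m-1}s^p\omega^p=\pm s^p\eta.
\]
This is nonzero by \eqref{nonzero}. So $\gamma$ is not divisible by $p$, and
Lemma \ref{lem:crit} completes the proof.
\end{proof}

\end{document}
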